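# The Hausdorff Limit Problem for Definable Families in Tori and Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterzil and Starchenko asked which sets arise as Hausdorff limits when a family definable in an o-minimal structure is projected to a torus or a nilmanifold. For tori we determine all limits of an arbitrary definable family. For a one-parameter family they are given by finitely many data that do not depend on the lattice. For every nilmanifold we prove that each limit is the closure of the projection of a single definable set. We also show that in every nilmanifold other than a torus, it is undecidable whether a fixed circle is a limit of a given semialgebraic family.

## 1 Introduction

A *nilmanifold* is a quotient $G/\Gamma$ of a real unipotent group $G$ by a lattice $\Gamma$. The abelian nilmanifolds are the tori $\mathbb R^n/\Gamma$. We write $\pi$ for the projection $G\to G/\Gamma$. Throughout, *definable* means definable with parameters in a fixed o-minimal expansion $\mathcal R$ of the real field, such as $\mathbb R_{\exp}$. A definable subset of $G$ has very simple topology, but its projection need not. In $\mathbb R^2/\mathbb Z^2$, a line of irrational slope becomes dense, and the hyperbola $xy=1$ spirals towards two circles.

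The basic question about such a projection is to describe its closure. Following work of Ullmo and Yafaev [16], Peterzil and Starchenko answered it for tori [13] and then for nilmanifolds [14]. The closure is obtained by adding finitely many definable families of sub-nilmanifolds.

Many problems involve a moving set, for example a curve that is dilated further and further [2, 9]. Given a definable family $\{F_s:s\in S\}$ of non-empty subsets of $G$, a *limit* of the family in $G/\Gamma$ is the Hausdorff limit of a sequence $\operatorname{cl}\pi(F_{s_j})$. If $S=(0,\infty)$ and $s_j\to\infty$, we call it a *limit at infinity*. Without a lattice the situation is well understood: Hausdorff limits of bounded definable families are definable [6, 10].

Recently, Peterzil and Starchenko [15], following a suggestion of Nevo, asked what the possible limits in $G/\Gamma$ are and how they vary with $\Gamma$. For one-parameter families they characterised when the whole space is the only limit at infinity, for $\Gamma$ and all lattices commensurable with it. They point out that this does not identify the limits in general. They identified them in one case, that of polynomial dilations without constant term of a fixed set, with $G$ abelian. To our knowledge the problem has remained open for general families, even in tori. **We solve the problem for tori, determine which sets can be limits in an arbitrary nilmanifold, and show that outside tori no algorithm can tell which of these sets occur.**

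More precisely, for a subspace $L\subseteq\mathbb R^n$, let $L^\Gamma$ be the smallest subspace that contains $L$ and is spanned by vectors of $\Gamma$. We prove the following.

- For every definable family $\{F_t:t>0\}$ in $\mathbb R^n$ there are definable sets $C_1,\dots,C_k$, subspaces $L_1,\dots,L_k$ and a subspace $V\subseteq(\mathbb R^n)^k$ such that, for every $\Gamma$, the limits at infinity are exactly the sets $\bigcup_i\pi(d_i+C_i+L_i^\Gamma)$ with $d\in V^{\Gamma^k}$ (Theorem 14).
- In a torus, every limit of a family with several parameters is a limit along a definable curve of parameters (Theorem 15).
- In every other nilmanifold, recognising limits is as hard as Hilbert's tenth problem (Theorem 17).
- In every nilmanifold, the limits of definable families are exactly the closures of projections of definable sets (Theorem 20).

### 1.1 High-level proof sketch

Consider a one-parameter family in $\mathbb R^n$, and view it as a single set $\mathcal X$ over the field of germs at infinity. Each point of $\mathcal X$, in a saturated extension, is infinitesimally close to a smallest affine subspace that moves with $t$ but keeps a fixed direction. We call this its *flat*. The limits are made up of projections of flats. The difficulty is that there are infinitely many flats, moving at different speeds, and that being a flat is not visibly a first-order property.

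We adapt the method that D'Costa et al. [4] used to decide pseudo-reachability for linear dynamical systems (see also [8]). They replace an orbit that winds around a torus by its closure, which gives a definable abstraction. They find the limiting shape of the abstraction by o-minimality. They then spend an arbitrarily small error to return to the original system.

Our abstraction replaces every segment of length $2r$ that stays within $1/r$ of a set by the whole line through it. This is a definable operation, and for large $r$ it adds almost nothing to the projection. We show that iterating it detects exactly the flats. A topological argument shows that the maximal flats form countably many classes under real translation. The abstraction makes the set of classes definable, so by o-minimality it is finite. The result for nilmanifolds then follows by induction on the dimension, passing through the abelianisation.

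Several ingredients are due to Peterzil and Starchenko. Flats are their "nearest cosets", and the idea of covering a set by finitely many tubes around them is theirs [15]. Lemmas 3, 12 and 18 are versions of their results [12, 13, 14, 15], and we include proofs for completeness. The main new steps are the first-order criterion for flats (Lemma 7) and the finiteness theorem (Theorem 10).

## 2 Mathematical tools

We write $B(\rho)$ for the closed Euclidean ball of radius $\rho$ about the origin. The non-empty closed subsets of a compact metric space form a compact space under the Hausdorff distance. A unipotent group is identified with its Lie algebra through the exponential map, so that its operations are polynomial.

### 2.1 First-order logic

We use monotonicity, cell decomposition and definable choice [5]. In particular, cells are definably connected, and a definable equivalence relation with countably many classes has only finitely many.

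Let $M$ be an elementary extension of $\mathcal R$, possibly $\mathcal R$ itself, and let $N$ be an $|M|^+$-saturated elementary extension of $M$. *Types* are always over $M$, in the language of $\mathcal R$. If $\mathcal X$ is $M$-definable, then $\mathcal X(N)$ is its set of points in $N$. By saturation, every cover of $\mathcal X(N)$ by $M$-definable sets has a finite subcover.

We write $\mathcal O$ for the *finite* elements of $N$, meaning those bounded by a real number. We write $\mu$ for the infinitesimal elements and $\operatorname{st}\colon\mathcal O\to\mathbb R$ for the standard part. The same symbols are used for vectors.

**Theorem 1** (Marker and Steinhorn [10]). *If $Z\subseteq M^m$ is $M$-definable, then $Z\cap\mathbb R^m$ is definable.*

**Theorem 2** (completeness of tame pairs, van den Dries and Lewenberg [7]; see also [6]). *Let $M_1,M_2$ be proper elementary extensions of $\mathcal R$. The pairs $(M_1,\mathbb R)$ and $(M_2,\mathbb R)$, with a predicate for $\mathbb R$ and constants for all reals, are elementarily equivalent.*

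Fix a non-principal ultrafilter on $\mathbb N$. "Almost all $j$" and $\lim_j$ refer to this ultrafilter. A sequence $(s_j)$ in a definable set $S$ *generates* an elementary extension $M$ of $\mathcal R$. Its elements are the definable functions $S\to\mathbb R$, identified when they agree at almost all $s_j$. Let $s^*\in S(M)$ be the class of the identity map. By definable choice, a formula holds of $s^*$ exactly when it holds of almost all $s_j$.

If $S=(0,\infty)$ and $s_j\to\infty$, then by o-minimality $M$ is the field $\mathcal H$ of germs at infinity of definable functions, whatever the sequence.

The next lemma says that a point far from all points of $M$ can be slid along a one-parameter subgroup without changing its type, up to an infinitesimal error.

**Lemma 3.** *Let $G$ be unipotent. Suppose that $x\in G(N)$ is not of the form $gb$ with $g$ finite and $b\in G(M)$, and let $p$ be its type. Then $G$ has a non-trivial one-parameter subgroup $U$ with the following property. For every $g\in U$ and every realisation $y$ of $p$, there is an infinitesimal $\eta\in G(N)$ such that $\eta gy$ realises $p$.*

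*Proof.* Let $\Sigma$ be the set of $g\in G$ such that $\eta gx$ realises $p$ for some infinitesimal $\eta$. By saturation, $g\in\Sigma$ if and only if, for every $D\in p$ and real $\epsilon>0$, some $z\in D(N)$ satisfies $|zx^{-1}g^{-1}|<\epsilon$. Hence $\Sigma$ is closed, and it does not change when $x$ is replaced by another realisation of $p$. The latter fact implies that $\Sigma$ is closed under products and inverses.

Fix a real $\rho>0$. Each $D\in p$ contains a cell belonging to $p$, and this cell has a point $b\in G(M)$. The continuous function $z\mapsto|zx^{-1}|$ is zero at $x$ and infinite at $b$, so it takes the value $\rho$ on the cell. By saturation it takes the value $\rho$ at some realisation $z$ of $p$. Then $\operatorname{st}(zx^{-1})$ is an element of $\Sigma$ of norm $\rho$.

Thus $\Sigma$ is a closed subgroup that is not discrete, and so it contains a non-trivial one-parameter subgroup. ∎

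### 2.2 Kronecker's theorem and nilflows

We use Kronecker's theorem in the following form: for a subspace $L\subseteq\mathbb R^n$, the closure of $\pi(L)$ in $\mathbb R^n/\Gamma$ is the subtorus $\pi(L^\Gamma)$.

Let $\Gamma$ be a lattice in a unipotent group $G$. A closed connected subgroup $P$ is *rational* if $P\cap\Gamma$ is a lattice in $P$. The following facts are standard [3, Chapter 5].

- The lattice $\Gamma$ is cocompact and Zariski dense.
- There are countably many rational subgroups, and they are closed under intersection.
- The centre and the commutator subgroup are rational.
- If $P$ is rational and normal, then $\Gamma$ maps to a lattice in $G/P$, and rational subgroups of $G/P$ have rational preimages.

**Theorem 4** (Green; see [1]). *If a one-parameter subgroup of $G$ lies in no proper rational subgroup, then all of its orbits in $G/\Gamma$ are dense.*

## 3 Hausdorff limits in tori

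In this section we solve the following problem.

**Problem 5** (Hausdorff limits in tori). Given a definable family of non-empty subsets of $\mathbb R^n$, describe its limits in $\mathbb R^n/\Gamma$ for every lattice $\Gamma$.

Sections 3.1 to 3.3 do not involve a lattice. They concern an arbitrary extension $M$ and a non-empty $M$-definable set $\mathcal X\subseteq M^n$.

### 3.1 The flat of a point

A *flat* is a set of the form
$$\langle a,L\rangle=a+L(N)+\mu,$$
where $a\in M^n$ and $L$ is a subspace of $\mathbb R^n$. We call $L$ its *direction*. Two flats are *equivalent* if one is a translate of the other by a real vector.

For $x\in N^n$, define a real subspace $L(x)$ by
$$L(x)^\perp=\{\xi\in\mathbb R^n:\xi\cdot x\in M+\mu\}.$$
Since $\mathbb R\subseteq M$, we have $M+\mu=M+\mathcal O$. Therefore, for $a\in M^n$ and a real subspace $L$,
$$x\in a+L(N)+\mathcal O\quad\Longrightarrow\quad L(x)\subseteq L.\tag{1}$$
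Expanding $x$ in an orthonormal basis adapted to $L(x)$ shows that $A(x)=x+L(x)(N)+\mu$ is a flat. The *flats of $\mathcal X$* are the sets $A(x)$ with $x\in\mathcal X(N)$. A strict inclusion between flats increases the dimension of the direction, so every flat of $\mathcal X$ lies in a maximal one.

By saturation, $\langle a,L\rangle$ is a flat of $\mathcal X$ exactly when the following conditions on $x$ are finitely satisfiable:
$$x\in\mathcal X,\qquad \operatorname{dist}(x-a,L)<\epsilon\quad(\epsilon\in\mathbb R_{>0}),\qquad|\xi\cdot x-m|>1\quad(\xi\in\mathbb R^n\setminus L^\perp,\ m\in M).\tag{2}$$
Define
$$C(a,L)=\{c\in\mathbb R^n:\langle a+c,L\rangle\text{ is a flat of }\mathcal X\}.$$
This set is invariant under translation by $L$. It is also closed. Indeed, any finitely many of the conditions (2) for $a+c$ are satisfied by a point of $\mathcal X(N)$ with flat $\langle a+c',L\rangle$, provided that $c'$ is close enough to $c$.

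**Lemma 6.** *Let $x\in N^n$ and let $W$ be a proper subspace of $L(x)$. There is a real unit vector $u\in L(x)\cap W^\perp$ such that $x+\mathcal Ou\subseteq Y(N)+\mu$ for every $W$-invariant $M$-definable set $Y$ with $x\in Y(N)$.*

*Proof.* Let $x'$ be the orthogonal projection of $x$ to $W^\perp(N)$. By (1), $x'\notin M^n+\mathcal O$. Apply Lemma 3 to $x'$ in the group $W^\perp$, and let $u$ be a unit vector spanning $U$.

If $\xi\in L(x)^\perp$, then $\xi\cdot x'=\xi\cdot x$ is infinitesimally close to some $m\in M$. The same holds, with the same $m$, for all realisations of the type of $x'$. Hence $\xi\cdot u=0$, and so $u\in L(x)$.

Finally, $Y(N)$ contains $x'$ and thus all realisations of its type. So $x'+\mathcal Ou\subseteq Y(N)+\mu$, and the claim follows by $W$-invariance. ∎

### 3.2 Abstracting long segments by lines

The conditions (2) involve arbitrarily many elements of $M$. We now replace them by a single formula with real parameters.

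For a set $Y$, a unit vector $u$ and $r\ge1$, let $D_{u,r}(Y)$ be the union of all lines in direction $u$ that pass through a point $y$ with
$$y+[-r,r]u\subseteq Y+B(1/r).$$
For an orthonormal tuple $e=(e_1,\dots,e_l)$, put
$$Y_{e,r}=D_{e_l,r}(\cdots D_{e_1,r}(Y)\cdots),$$
with $Y_{e,r}=Y$ when $l=0$. This set is invariant under the span of $e$, and it decreases as $r$ grows. If $Y$ is definable, then so is $Y_{e,r}$, uniformly in $(e,r)$. The same definition applies in $M$ and in $N$.

**Lemma 7.** *The flat $\langle a,L\rangle$ is a flat of $\mathcal X$ if and only if $L$ has a real orthonormal basis $e$ such that*
$$a\in\mathcal X_{e,r}+B(1/r)\quad\text{for all real }r\ge1.\tag{3}$$

*Proof.* Suppose that $\langle a,L\rangle=A(x)$ with $x\in\mathcal X(N)$. We choose $e_1,e_2,\ldots\in L$ so that $x$ lies in $\mathcal X_{(e_1,\dots,e_j),r}$ for all real $r\geq 1$. For $j=0$ there is nothing to choose. If $j<\dim L$, apply Lemma 6 with $W$ the span of $e_1,\dots,e_j$. All the sets just mentioned are $W$-invariant and contain $x$, so we can take $e_{j+1}=u$. In the end $x$ lies in the $L$-invariant set $\mathcal X_{e,r}(N)$. Since $x\in\langle a,L\rangle$, we obtain (3).

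Conversely, suppose that (3) holds but (2) is not finitely satisfiable. Then, for some real $\epsilon>0$, the set $\mathcal X$ is covered by
$$E=\{y:\operatorname{dist}(y-a,L)\ge\epsilon\}$$
and finitely many slabs $S_i=\{y:|\xi_i\cdot y-m_i|\le1\}$ with $\xi_i\notin L^\perp$. Let $I_j$ be the set of $i$ for which $\xi_i$ is orthogonal to $e_1,\dots,e_j$. We claim that, for all sufficiently large real $r$ and all $j\le l=\dim L$,
$$\mathcal X_{(e_1,\dots,e_j),r}\subseteq\Big(E\cup\bigcup_{i\in I_j}S_i\Big)+B(j/r).$$
This is clear for $j=0$. Assume it for $j-1$, and consider a segment $y+[-r,r]e_j$ that contributes a line to the left-hand side for $j$. The segment is covered by $E+B(j/r)$ and the sets $S_i+B(j/r)$ with $i\in I_{j-1}$.

If $\xi_i\cdot e_j\ne0$, then $S_i+B(j/r)$ meets the segment in an interval of length at most $2(1+n|\xi_i|)/|\xi_i\cdot e_j|$. This bound is real and independent of $r$. For large $r$ these intervals cannot cover the segment, so the segment meets $E+B(j/r)$ or some $S_i+B(j/r)$ with $i\in I_j$. These sets are invariant in direction $e_j$, so one of them contains the whole line. This proves the claim.

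Since $I_l$ is empty, (3) now gives $a\in E+B((l+1)/r)$. This is false for large $r$. ∎

By Lemma 7 and Theorem 1, every set $C(a,L)$ is definable.

### 3.3 Finitely many flats suffice

The set $\mathcal X$ usually has infinitely many inequivalent flats. For instance, the $M$-points of a segment of infinite length have uncountably many inequivalent flats, but all of these lie in the flat of the segment's line when its direction is real. We therefore count only maximal flats.

**Lemma 8.** *The maximal flats of $\mathcal X$ form countably many equivalence classes.*

*Proof.* We prove, by induction on $\dim L$, that the maximal flats contained in a given set $a+L(N)+\mathcal O$, with $a\in M^n$, form countably many classes. The lemma is the case $L=\mathbb R^n$.

Let $A(x)$ be such a flat. By (1), $A(x)\subseteq\langle a+c,L\rangle$ for some real $c$. If $c\in C(a,L)$, then maximality gives $A(x)=\langle a+c,L\rangle$. These flats form at most one class. When $L=0$, this is the only case.

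Otherwise, as $C(a,L)$ is closed, $c$ is interior to a closed ball $Q$ with rational centre and radius that is disjoint from $C(a,L)$. Then $x$ belongs to the $M$-definable set
$$\mathcal X_Q=\mathcal X\cap(a+Q+L).$$
Every $y\in\mathcal X_Q(N)$ has $L(y)\subseteq L$. The inclusion is strict, since otherwise $A(y)=\langle a+c',L\rangle$ for a real $c'\in Q$, and this $c'$ would lie in $C(a,L)$.

Write $A(y)=\langle a_y,L(y)\rangle$. The $M$-definable tubes $a_y+L(y)+B(1)$ cover $\mathcal X_Q(N)$, so finitely many of them do. If $x$ lies in the tube of $y$, then (1) gives $A(x)\subseteq a_y+L(y)(N)+\mathcal O$. There are countably many balls $Q$, each with finitely many tubes, and the induction hypothesis applies to each tube. ∎

To pass from countable to finite, we name the maximal flats by real parameters. The idea is to remove from the abstraction every point at which it could be extended by one more direction. What is left consists of pieces of finite diameter, and each piece can be marked by a definably chosen point.

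**Lemma 9.** *There are finitely many $M$-definable maps $b_j$ such that every maximal flat of $\mathcal X$ has the form $\langle b_j(e,r)+c,\operatorname{span}e\rangle$ with $e$, $r$ and $c$ real.*

*Proof.* Working in $M$, let $Y(e,r)$ be the set of points $y\in e^\perp\cap(\mathcal X_{e,r}+B(1/r))$ for which no unit vector $u\in e^\perp$ satisfies
$$y+[-r,r]u\subseteq\mathcal X_{e,r}+B(2/r).$$
For each length of the tuple $e$, these sets form an $M$-definable family. By cell decomposition and definable choice, there are finitely many $M$-definable maps $b_j$ such that every definably connected component of $Y(e,r)$ contains some $b_j(e,r)$.

*The components have finite diameter.* Let $e$ and $r$ be real, and let $y\in Y(e,r)(N)$. Suppose that $L(y)\ne0$. Lemma 6 with $W=0$ gives a unit vector $u\in L(y)\subseteq e^\perp$ such that $y+\mathcal Ou$ is infinitesimally close to $Y(e,r)(N)$. This contradicts the definition of $Y(e,r)$.

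Hence $Y(e,r)(N)\subseteq M^n+\mu$. By saturation, $Y(e,r)$ is covered by finitely many unit balls. Each definably connected component therefore has finite diameter.

*Every maximal flat meets a component.* Let $\langle a,L\rangle$ be a maximal flat of $\mathcal X$. We may assume that $a\in L^\perp(M)$. Take $e$ as in (3). We claim that $a\in Y(e,r)$ for some real $r$.

If not, then for each integer $r\geq1$ there is a unit vector $u_r\in L^\perp(M)$ with
$$a+[-r,r]u_r\subseteq\mathcal X_{e,r}+B(2/r).$$
Let $u$ be an accumulation point of the real sequence $\operatorname{st}(u_r)$. Given a real $\rho\ge1$, choose $r\ge4\rho$ with $|u_r-u|<1/(2\rho^2)$. Then
$$a+[-\rho,\rho]u\subseteq\mathcal X_{e,r}+B(2/r)+B(1/(2\rho))\subseteq\mathcal X_{e,\rho}+B(1/\rho).$$
Thus $a\in\mathcal X_{(e,u),\rho}$ for every real $\rho\geq1$. By Lemma 7, $\langle a,L+\mathbb Ru\rangle$ is a flat of $\mathcal X$, contradicting maximality.

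It follows that $a-b_j(e,r)$ is finite for some $j$ and some real $r$. We take $c$ to be its standard part. ∎

**Theorem 10.** *There are points $a_1,\dots,a_k\in M^n$, real subspaces $L_1,\dots,L_k$, and non-empty closed definable sets $C_i=C_i+L_i\subseteq\mathbb R^n$ such that:*

*(a) for every $i$ and every $c\in C_i$, the flat $\langle a_i+c,L_i\rangle$ is a flat of $\mathcal X$;*

*(b) every point of $\mathcal X(N)$ lies in one of these flats.*

*Proof.* For a real tuple $w=(j,e,r,c)$, let $A_w$ be the flat named in Lemma 9. Consider the relations

- $A_w$ is a flat of $\mathcal X$;
- $A_w\subseteq A_{w'}$;
- $A_w$ is equivalent to $A_{w'}$.

Each is obtained from $M$-definable conditions by quantifying over real variables. For the first this is Lemma 7. The second says that one direction lies in the other, and that the base point of $A_w$ is within every real $\epsilon>0$ of the affine subspace defining $A_{w'}$. The third says that changing $c$ can make the two flats equal. By Theorem 1, all three relations are definable.

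Every maximal flat of $\mathcal X$ is some $A_w$, so the set of $w$ for which $A_w$ is a maximal flat of $\mathcal X$ is definable too. On this set, equivalence has countably many classes by Lemma 8, and hence finitely many. Choose representatives $\langle a_i,L_i\rangle$ and put $C_i=C(a_i,L_i)$. Then (a) holds by definition, and (b) holds because every point lies in a maximal flat. ∎

Note that (b) implies the following statement about $M$ alone:

*(b′) for every real $\epsilon>0$, we have $\mathcal X\subseteq\bigcup_i\big(a_i+C_i(M)+B(\epsilon)\big)$.*

### 3.4 From flats back to the torus

We now fix a lattice $\Gamma$ and give $\mathbb R^n/\Gamma$ the quotient metric. The abstraction can enlarge a subset of $\mathbb R^n$ enormously, but the added points are almost invisible in the torus.

**Lemma 11.** *For every real orthonormal tuple $e$ and every $\epsilon>0$ there is $r\geq1$ such that, for all $Y\subseteq\mathbb R^n$, every point of $\pi(Y_{e,r}+B(1/r))$ is within $\epsilon$ of $\pi(Y)$.*

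*Proof.* Put $\delta=\epsilon/(2n+2)$. For a unit vector $u$, the sets $\pi([-r,r]u)$ increase with $r$, and their union is dense in the compact torus $\pi((\mathbb Ru)^\Gamma)$. So for all large $r$, every point of $\pi(\mathbb Ru)$ is within $\delta$ of $\pi([-r,r]u)$, and also $1/r\le\delta$.

For such $r$ and any $Y$, every point of $\pi(D_{u,r}(Y))$ is within $2\delta$ of $\pi(Y)$. Apply this to $e_1,\dots,e_l$ in turn, and add $\delta$ for the final ball. ∎

**Lemma 12.** *Let $a\colon(0,\infty)\to\mathbb R^n$ be definable. Let $V^\perp$ be the space of $\xi$ for which $\xi\cdot a(t)$ stays bounded as $t\to\infty$. Let $c$ be the limit of the projection of $a(t)$ to $V^\perp$. Then the accumulation points of $\pi(a(t))$ as $t\to\infty$ form the set $\pi(c+V^\Gamma)$.*

*Proof.* The limit $c$ exists by monotonicity. Since $\operatorname{dist}(a(t),c+V)\to0$, all accumulation points lie in $\pi(c+V^\Gamma)$.

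Conversely, take $M=\mathcal R$ and a positive infinite $\tau\in N$. Then $A(a(\tau))=\langle c,V\rangle$, and this is a flat of $a((T,\infty))$ for every real $T>0$. By Lemmas 7 and 11, the closure of $\pi(a((T,\infty)))$ contains $\pi(c+V)$. By Kronecker's theorem it contains $\pi(c+V^\Gamma)$. ∎

Now let $\{F_s:s\in S\}$ be a definable family, let $M$ be generated by a sequence $(s_j)$, and let $\mathcal X=F_{s^*}$. Points $a_i\in M^n$ are represented by definable maps $a_i\colon S\to\mathbb R^n$.

**Proposition 13.** *Suppose that $a_i,L_i$ and $L_i$-invariant definable sets $C_i$ satisfy (a) and (b′). Choose $d_i\in\mathbb R^n$ with $\pi(d_i)=\lim_j\pi(a_i(s_j))$, and let $K=\lim_j\operatorname{cl}\pi(F_{s_j})$. Then*
$$K=\operatorname{cl}\bigcup_i\pi(d_i+C_i).$$
*If (b) holds as well, then $K=\bigcup_i\pi(d_i+C_i+L_i^\Gamma)$.*

*Proof.* Let $c\in C_i$ and $\epsilon>0$. Take $e$ from Lemma 7 for the flat $\langle a_i+c,L_i\rangle$, and take $r$ from Lemma 11. For almost all $j$, the point $a_i(s_j)+c$ lies in $(F_{s_j})_{e,r}+B(1/r)$, so its projection is within $\epsilon$ of $\pi(F_{s_j})$. Hence $\pi(d_i+C_i)\subseteq K$. Since $K$ is closed, Kronecker's theorem gives $\pi(d_i+C_i+L_i^\Gamma)\subseteq K$.

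By (b′), for every $\epsilon>0$ and almost all $j$, the set $\pi(F_{s_j})$ lies within $\epsilon$ of $\bigcup_i\pi(a_i(s_j)+C_i)$. This proves the first formula.

Now assume (b), and let $z\in K$. Choose $x_j\in F_{s_j}$ with $\lim_j\pi(x_j)=z$. Consider the formulas $\varphi(x,s^*)$ such that $\varphi(x_j,s_j)$ holds for almost all $j$. They form a complete type over $M$, which is realised by a point of $\mathcal X(N)$. By (b), this point lies in some $\langle a_i+c,L_i\rangle$ with $c\in C_i$. Therefore
$$\lim_j\operatorname{dist}(x_j-a_i(s_j)-c,\,L_i)=0,$$
and so $z\in\pi(d_i+c+L_i^\Gamma)$. ∎

### 3.5 The list of limits

**Theorem 14.** *Let $\{F_t:t>0\}$ be a definable family of non-empty subsets of $\mathbb R^n$. There are closed definable sets $C_1,\dots,C_k\subseteq\mathbb R^n$, subspaces $L_1,\dots,L_k\subseteq\mathbb R^n$ and a subspace $V\subseteq(\mathbb R^n)^k$ with the following property. For every lattice $\Gamma$, the limits at infinity of the family in $\mathbb R^n/\Gamma$ are exactly the sets*
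$$K_d=\bigcup_{i=1}^k\pi(d_i+C_i+L_i^\Gamma),\qquad d=(d_1,\dots,d_k)\in V^{\Gamma^k}.$$

*Proof.* Apply Theorem 10 with $M=\mathcal H$ to the set defined by the family. We obtain $L_i$, $C_i$ and definable curves $a_i(t)$, none of which depends on $\Gamma$. Let $V$ and $c=(c_1,\dots,c_k)$ be given by Lemma 12 for the curve $a=(a_1,\dots,a_k)$. Replacing $a_i$ by $a_i-c_i$ and $C_i$ by $C_i+c_i$, we may assume that $c=0$.

Every sequence $t_j\to\infty$ generates $\mathcal H$, so Proposition 13 applies to it. It shows that $\lim_j\operatorname{cl}\pi(F_{t_j})=K_d$, where $\pi(d)=\lim_j\pi(a(t_j))$. By Lemma 12, the possible values of $\pi(d)$ are exactly the points of $\pi(V^{\Gamma^k})$. ∎

The map $d\mapsto K_d$ is continuous, so the limits at infinity form a connected subset of the space of closed sets.

The sets $C_i$, which do not appear for the dilations treated in [15], are needed in general. If $F_t$ is the segment from $(0,0)$ to $(t,1)$, then the only limit at infinity in $\mathbb R^2/(\mathbb Z\times2\mathbb Z)$ is an annulus. If $F_t$ is the hyperbola $xy=1$ translated by $(t,t^2)$, then the limits at infinity in $\mathbb R^2/\mathbb Z^2$ are all the translates of the closure of the projected hyperbola.

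Families with several parameters reduce to Theorem 14.

**Theorem 15.** *Let $\{F_s:s\in S\}$ be a definable family of non-empty subsets of $\mathbb R^n$. A set $K\subseteq\mathbb R^n/\Gamma$ is a limit of this family if and only if it is a limit at infinity of $\{F_{s(t)}:t>0\}$ for some definable curve $s\colon(0,\infty)\to S$.*

*Proof.* One direction is immediate. For the other, let $K$ be the limit along $(s_j)$, and let $M$ be generated by this sequence. If $M=\mathcal R$, then almost all $s_j$ are equal and a constant curve works. So assume that $M\neq\mathcal R$.

Take $a_i,L_i,C_i$ from Theorem 10 and $d_i$ from Proposition 13. Put $a=(a_1,\dots,a_k)$. Let $V^\perp$ be the space of real $\xi$ for which $\xi\cdot a(s^*)$ is finite, and let $c$ be the standard part of the projection of $a(s^*)$ to $V^\perp$. Then $\pi(d)\in\pi(c+V^{\Gamma^k})$. The point $s=s^*$ has the following properties.

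1. The set $F_s$ and the points $a_i(s)$ satisfy (a) and (b′), with the fixed $L_i$ and $C_i$.
2. The vector $a(s)$ is infinitesimally close to $c+V$, and $\xi\cdot a(s)$ is infinite for every real $\xi\notin V^\perp$.

By Lemma 7, these properties are expressed by one formula of the pair $(M,\mathbb R)$ with real parameters. By Theorem 2, some point of $S(\mathcal H)$ has them too. This point is the germ of a definable curve $s(t)$.

By property 2 and Lemma 12, there is a sequence $t_j\to\infty$ with $\pi(a(s(t_j)))\to\pi(d)$. By property 1 and Proposition 13, the limit along this sequence is $\operatorname{cl}\bigcup_i\pi(d_i+C_i)$. By the same proposition applied to $(s_j)$, this set is $K$. ∎

## 4 Hardness of recognising limits in non-abelian nilmanifolds

In this section $G$ is any non-abelian unipotent group and $\Gamma$ is any lattice in it. We show that a limit in $G/\Gamma$ can detect whether a parameter is exactly an integer.

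The group $\Gamma$ is nilpotent and non-abelian, so it has two elements whose commutator is non-trivial and central. They generate a Zariski dense subgroup of a rational Heisenberg subgroup $H\le G$. Let $\Lambda=H\cap\Gamma$. Choose a generator $\zeta$ of the centre of $\Lambda$, and choose $\alpha,\beta\in\Lambda$ that form a basis modulo the centre.

Every element of $H$ is uniquely of the form $\beta^y\alpha^x\zeta^z$ with $x,y,z\in\mathbb R$. It lies in $\Lambda$ exactly when $x,y,z\in\mathbb Z$. For some integer $\kappa\ne0$ we have
$$\alpha^x\beta^y=\beta^y\alpha^x\zeta^{\kappa xy}.$$
Define the circle $C=\{\alpha^x\Gamma:x\in\mathbb R\}$. For $y\in\mathbb R$ and $1\le T\le\infty$, define
$$\ell(y,T)=\{\alpha^x\beta^y:0\le x<T\}.$$
We write $\|y\|$ for the distance from $y$ to the nearest integer, and use the convention $\infty\cdot0=0$.

**Lemma 16.**

1. *For each $0<\rho\le1/2$ there is $\delta(\rho)>0$ such that, whenever $|\kappa|\,T\|y\|>\rho$, some point of $\pi(\ell(y,T))$ is at distance at least $\delta(\rho)$ from $C$.*
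2. *If $T_j\|y_j\|\to0$, then $\operatorname{cl}\pi(\ell(y_j,T_j))$ converges to $C$. If $y\in\mathbb Z$, then $\pi(\ell(y,T))=C$.*

*Proof.* Write $y=m+\eta$ with $m\in\mathbb Z$ and $|\eta|=\|y\|$. Then
$$\pi(\alpha^x\beta^y)=\alpha^x\beta^\eta\Gamma=\beta^\eta\zeta^{\kappa x\eta}\alpha^x\Gamma.$$
Statement 2 follows, because $\beta^\eta\zeta^{\kappa x\eta}$ tends to the identity uniformly in $0\le x<T$ as $T\|y\|\to0$.

Under the hypothesis of statement 1, some $x\in[0,T)$ satisfies $\kappa x\eta=\pm\rho$. So $\pi(\ell(y,T))$ meets the compact set
$$E_\rho=\{\beta^\theta\alpha^x\zeta^{\pm\rho}\Gamma:|\theta|\le1/2,\ x\in\mathbb R\}.$$
This set is disjoint from $C$. Indeed, suppose that $\beta^\theta\alpha^x\zeta^{\pm\rho}\in\alpha^{x'}\Lambda$. Comparing the exponents of $\beta$ gives $\theta=0$, and comparing the exponents of $\zeta$ then gives $\rho\in\mathbb Z$, which is false. Take $\delta(\rho)$ to be the distance between $E_\rho$ and $C$. ∎

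**Theorem 17.** *Let $G$ be a non-abelian unipotent group and $\Gamma$ a lattice in $G$.*

1. *It is undecidable whether $C$ is a limit of a given semialgebraic family.*
2. *There is a one-parameter semialgebraic family whose set of limits at infinity is disconnected.*
3. *For $\theta\in\mathbb R$, the circle $C$ is a limit at infinity of $F_t=\ell(t,t)\cup\ell(\theta t,t)$, $t\ge1$, if and only if $\liminf_{q\in\mathbb N}q\|q\theta\|=0$.*

*Proof.* For statement 1, let $P\in\mathbb Z[y_1,\dots,y_k]$. Consider the family
$$F_y=\ell(y_1,\infty)\cup\dots\cup\ell(y_k,\infty),\qquad y\in\mathbb R^k,\ P(y)=0.$$
By Lemma 16, $\pi(F_y)=C$ when $y\in\mathbb Z^k$. For all other $y$, the Hausdorff distance from $\pi(F_y)$ to $C$ is at least $\delta(1/2)$. So $C$ is a limit exactly when $P$ has an integer zero, and this is undecidable [11].

For statement 2, take $F_t=\ell(t,\infty)$. Every limit at infinity either equals $C$ or is at distance at least $\delta(1/2)$ from it. Both kinds occur, along integers and along half-integers respectively.

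For statement 3, Lemma 16 shows that $C$ is the limit along $t_j\to\infty$ exactly when $t_j\|t_j\|\to0$ and $t_j\|\theta t_j\|\to0$. In that case the integer $q_j$ nearest to $t_j$ satisfies
$$\|q_j\theta\|\le\|\theta t_j\|+|\theta|\,\|t_j\|=o(1/q_j).$$
Conversely, if $q_j\|q_j\theta\|\to0$ with $q_j\to\infty$, take $t_j=q_j$. ∎

Statement 2 shows that the limits cannot be parametrised continuously by a torus, as they are in Theorem 14. By statement 3, listing the limits of one explicit family would answer the classical question of whether $\sqrt[3]2$ has bounded partial quotients.

## 5 The shape of a limit in a nilmanifold

Although we cannot list the limits of a family in a general nilmanifold, each individual limit is as tame as possible. To prove this we need non-standard lattice points.

In this section $M$ is the ultrapower of $\mathbb R$ equipped with *all* relations, and $N$ is an $|M|^+$-saturated elementary extension in this full language. The words "definable" and "type" still refer to the language of $\mathcal R$, so Theorem 10 applies.

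Every $x\in G(N)$ can be written as $g\gamma$ with $g$ finite and $\gamma\in\Gamma(N)$. We put $\hat\pi(x)=\operatorname{st}(g)\Gamma$, which is the standard part of $\pi(x)$ in the compact space $G/\Gamma$. For finite $h$ and $\gamma\in\Gamma(N)$ we have $\hat\pi(hx\gamma)=\operatorname{st}(h)\hat\pi(x)$.

Let $\operatorname{ab}\colon G\to G/[G,G]=\mathbb R^n$ be the abelianisation. For $L\subseteq\mathbb R^n$, we write $L^\Gamma$ for the hull of $L$ with respect to the lattice $\operatorname{ab}(\Gamma)$.

**Lemma 18.** *Let $x\in G(N)$ have type $p$, and suppose that $L(\operatorname{ab}x)^\Gamma=\mathbb R^n$. Then the image under $\hat\pi$ of the set of realisations of $p$ is dense in $G/\Gamma$.*

*Proof.* We use induction on $\dim G$, the trivial group being clear. Let $K$ be the closure of the image. If $G$ is non-trivial, then $n\ge1$ and $L(\operatorname{ab}x)\ne0$. So Lemma 3 applies, and $K$ is invariant under a non-trivial one-parameter subgroup $U$.

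Let $P$ be the smallest rational subgroup containing all conjugates of $U$. It is normalised by $\Gamma$, and hence by $G$.

The image $\bar x$ of $x$ in $G/P$ again satisfies the hypothesis, because $L(\phi y)=\phi L(y)$ for every real linear map $\phi$. By saturation, every realisation of the type of $\bar x$ is the image of a realisation of $p$. By induction and compactness, $K$ maps onto $G/P\Gamma$. That is, $K$ meets every fibre $gP\Gamma/\Gamma$.

For each proper rational subgroup $P'$ of $P$, the set of $g$ with $g^{-1}Ug\subseteq P'$ is a proper algebraic subset of $G$. There are countably many $P'$, so a dense set of $g$ avoids all these subsets. For such $g$, Theorem 4 applied to $g^{-1}Ug\le P$ shows that every $U$-orbit in $gP\Gamma/\Gamma$ is dense in this fibre. Hence $K$ contains the fibre. These fibres have dense union, so $K=G/\Gamma$. ∎

The induction that follows moves part of the group into a bounded coordinate, so we allow such coordinates from the start. Let $I=[-1,1]$. We extend $\pi$ and $\hat\pi$ to $I^m\times G$, using the identity and $\operatorname{st}$ respectively on the first factor.

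**Proposition 19.** *For every $M$-definable $\mathcal X\subseteq I^m\times G$ there is a definable $X\subseteq I^m\times G$ with $\operatorname{cl}\hat\pi(\mathcal X(N))=\operatorname{cl}\pi(X)$.*

*Proof.* We use induction on $\dim G$, for all $m$ and all lattices at once. We may assume that $\mathcal X$ is non-empty.

Apply Theorem 10 to the image of $\mathcal X$ in $M^m\times M^n$ under $\mathrm{id}\times\operatorname{ab}$. The first $m$ coordinates of this set are bounded, so each $L_i$ lies in $0\times\mathbb R^n$, and we regard it as a subspace of $\mathbb R^n$. After translating the $C_i$, we may also assume that the first $m$ coordinates of $a_i$ are zero, and regard $a_i$ as a point of $M^n$.

Let $\mathcal X_i$ be the set of $(v,x)\in\mathcal X(N)$ such that $(v,\operatorname{ab}x)\in\langle a_i+c,L_i\rangle$ for some $c\in C_i$. These sets cover $\mathcal X(N)$. It therefore suffices to find, for each $i$, a definable set $X_i$ with
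$$\hat\pi(\mathcal X_i)\subseteq\operatorname{cl}\pi(X_i)\subseteq\operatorname{cl}\hat\pi(\mathcal X(N)).\tag{4}$$

*Case 1: $L_i^\Gamma=\mathbb R^n$.* This is the only case when $G$ is trivial. Let $J\subseteq I^m$ be the projection of $C_i$ to the first $m$ coordinates, and put $X_i=J\times G$. The first inclusion in (4) is clear.

Let $v_0\in J$. By Theorem 10(a), there is $(v,x)\in\mathcal X(N)$ with $\operatorname{st}v=v_0$ and $L(\operatorname{ab}x)=L_i$. By saturation, every realisation $x'$ of the type of $x$ extends to a realisation $(v',x')$ of the type of $(v,x)$. This pair lies in $\mathcal X(N)$ and has $\operatorname{st}v'=v_0$. Lemma 18 now gives $\{v_0\}\times G/\Gamma\subseteq\operatorname{cl}\hat\pi(\mathcal X(N))$, which proves the second inclusion.

*Case 2: $L_i^\Gamma\ne\mathbb R^n$.* Let $H=\operatorname{ab}^{-1}(L_i^\Gamma)$, a proper rational normal subgroup, and let $\Lambda=H\cap\Gamma$. Choose a complement $W\cong\mathbb R^l$ of $L_i^\Gamma$ in $\mathbb R^n$, and a polynomial map $\sigma\colon W\to G$ with $\operatorname{ab}\circ\sigma=\mathrm{id}$. Choose $\gamma\in\Gamma(M)$ such that $\operatorname{ab}(\gamma)-a_i$ is finite.

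For each $x$ there is a unique decomposition
$$x\gamma^{-1}=\sigma(w(x))\,h(x),\qquad w(x)\in W,\ h(x)\in H,$$
and the maps $w$ and $h$ are $M$-definable. Let $\mathcal X_i'$ be the set of $(v,x)\in\mathcal X(N)$ with $w(x)$ finite. By the choice of $\gamma$, we have $\mathcal X_i\subseteq\mathcal X_i'$.

Fix a semialgebraic homeomorphism $\theta\colon W\to(-1,1)^l$, and put
$$\mathcal Y=\{(v,\theta(w(x)),h(x)):(v,x)\in\mathcal X\}\subseteq I^{m+l}\times H.$$
Write $\pi_H$ and $\hat\pi_H$ for the projections associated with $\Lambda$. By induction, there is a definable $Y$ with $\operatorname{cl}\hat\pi_H(\mathcal Y(N))=\operatorname{cl}\pi_H(Y)$.

The set $\Omega=I^m\times(-1,1)^l\times H/\Lambda$ is open in $I^{m+l}\times H/\Lambda$. Define a continuous map $\psi\colon\Omega\to I^m\times G/\Gamma$ by
$$\psi(v,z,h\Lambda)=(v,\sigma(\theta^{-1}z)\,h\Gamma).$$
The vector $w(x)$ is finite exactly when $\operatorname{st}\theta(w(x))\in(-1,1)^l$. Moreover $\hat\pi(x\gamma^{-1})=\hat\pi(x)$. Therefore
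$$\hat\pi(\mathcal X_i')=\psi\big(\Omega\cap\hat\pi_H(\mathcal Y(N))\big).$$
As $\Omega$ is open and $\psi$ is continuous, the set $\operatorname{cl}\psi(\Omega\cap E)$ depends only on the closure of $E$. Hence
$$\operatorname{cl}\hat\pi(\mathcal X_i')=\operatorname{cl}\psi(\Omega\cap\pi_H(Y))=\operatorname{cl}\pi(X_i),$$
where
$$X_i=\{(v,\sigma(\theta^{-1}z)h):(v,z,h)\in Y,\ z\in(-1,1)^l\}.$$
This set is definable and satisfies (4). ∎

**Theorem 20.** *Let $G$ be a unipotent group and $\Gamma$ a lattice in $G$. A subset of $G/\Gamma$ is a limit of some definable family if and only if it equals $\operatorname{cl}\pi(X)$ for a non-empty definable $X\subseteq G$.*

*Proof.* Every set $\operatorname{cl}\pi(X)$ is the limit of a constant family.

Conversely, suppose that $\operatorname{cl}\pi(F_{s_j})$ converges to $K$. Let $s^*\in S(M)$ be the class of $(s_j)$, and let $\mathcal X=F_{s^*}$. Fix a real $\epsilon>0$ and $z\in K$. For almost all $j$, the set $\pi(F_{s_j})$ lies within $\epsilon$ of $K$ and has a point within $\epsilon$ of $z$. Both statements transfer to $s^*$. Hence $K=\operatorname{cl}\hat\pi(\mathcal X(N))$, and Proposition 19 with $m=0$ completes the proof. ∎

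Together with the closure theorem of [14], this describes every limit as the projection of a definable set together with finitely many definable families of sub-nilmanifolds.

## 6 Discussion

Everything positive in this paper rests on Theorem 10. It says that the maximal flats of a set definable over any elementary extension form finitely many classes under real translation. The theorem does not mention a lattice. This is why, in a torus, the lattice enters the answer only through the hulls $L_i^\Gamma$ and $V^{\Gamma^k}$.

The same independence is lost in a non-abelian group. In Proposition 19 we translate by a non-standard lattice point $\gamma$ and then examine the result inside a smaller group. What we see there depends on the exact value of $\gamma$, and not only on the position of $\gamma$ in the abelianisation up to a finite error. Theorem 17 shows that this dependence cannot be removed, since it encodes integer points on varieties. Accordingly, the set $X$ in Theorem 20 depends on both the lattice and the sequence of parameters.

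We have not addressed two related questions. The first is whether the data of Theorem 14 can be computed for semialgebraic families, and at what cost. The second is whether there is a similar description of the weak limits of natural measures on the sets $F_t$, as studied for dilated curves in [2, 9].
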